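\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\JJ}{\mathbf J}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A gap theorem for compact Einstein\\ almost cok\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the bounds of Conti and Fern\'andez for the mean $*$-scalar curvature of a compact Einstein almost cok\"ahler manifold that is not cok\"ahler. We prove that their lower bound is never attained, and is missed by an amount that depends only on the dimension and a curvature bound. In particular, a compact Einstein almost cok\"ahler manifold with K\"ahler leaves is cok\"ahler; the same holds if the leaves are only Einstein. We also correct a step in the proof of their upper bound, and obtain a new one. It improves on the corrected bound in every dimension at least $5$, and on the stated bound in dimension $5$ and in dimensions at least $15$.
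\end{abstract}

\section{Introduction}
An \emph{almost cok\"ahler structure} on a manifold $M$ of dimension $2n+1$ consists of a Riemannian metric $g$ and two closed forms $\alpha,\omega$ which, in suitable local orthonormal coframes, read
\[\alpha=e^{2n+1},\qquad \omega=e^{12}+\dots+e^{2n-1,2n}.\]
The structure is \emph{cok\"ahler} when the two forms are parallel. The distribution $\ker\alpha$ is always integrable, and its \emph{leaves} are almost K\"ahler manifolds.

Goldberg \cite{Goldberg} conjectured that compact Einstein almost K\"ahler manifolds are K\"ahler, and Sekigawa \cite{Sekigawa} proved this for non-negative scalar curvature. The corresponding question in odd dimensions is whether a compact Einstein almost cok\"ahler manifold must be cok\"ahler. Cappelletti-Montano and Pastore \cite{CP} showed that it is when the Reeb vector field is Killing. For the general case, write $\ric=\tau g$ and let $2n\tau^*$ be the $*$-scalar curvature. The main theorem of Conti and Fern\'andez \cite[Theorem 4.7]{CF} states that a counterexample of volume $V$ has $\tau<0$ and
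\begin{equation}\label{eqn:CF}
\frac1{2n}\leq\frac1V\int\frac{\tau-\tau^*}{\tau}\leq b_n=\frac{4n-1+\sqrt{16n^2-8n-14}}{10n}.
\end{equation}
We know of no later improvement. Equality on the left means that the leaves are K\"ahler, and it does occur in a non-compact homogeneous example given in \cite{CF}.

Our main result (Theorem~\ref{thm:main}) replaces \eqref{eqn:CF} with
\[\frac1{2n}+\varepsilon\leq\frac1V\int\frac{\tau-\tau^*}{\tau}<c_n,\]
where
\begin{equation}\label{eqn:cn}
c_2=\frac{15}{28},\qquad c_n=\frac{(2n-1)(8n+1)}{2n(10n-1)}\quad(n\geq3).
\end{equation}
The constant $\varepsilon>0$ is not explicit, but it depends only on $n$ and an upper bound for $\abs{R}/\abs\tau$; volume, diameter and injectivity radius play no role. The theorem also answers the question affirmatively when the leaves are K\"ahler, or merely Einstein, and when $\nabla\alpha$ has rank at most two (Corollaries~\ref{cor:leaves} and~\ref{cor:rank}). The case of K\"ahler leaves has a counterpart in contact geometry, proved recently by Cappelletti-Montano \cite{CM} with different methods: in dimension at least five, compact Einstein contact metric manifolds with integrable CR structure are Sasakian.

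The comparison of the upper bounds needs some care. The proof in \cite{CF} uses a pointwise curvature inequality that fails on the example just mentioned. Without that inequality, it gives the constant $b'_n$ obtained by replacing $14$ with $4$ in \eqref{eqn:CF}. We have $c_n<b_n'$ for every $n\geq2$, and $c_n<b_n$ for $n=2$ and $n\geq7$. For $3\leq n\leq6$ we do not recover the stated constant $b_n$. These points are explained in Section~\ref{sec:noncompact}. The general question remains open.

The lower bound comes from local symmetry. If the leaves are Einstein, the metric is locally an Einstein extension in the sense of Alekseevsky and Nikolayevsky \cite{AN}. We show that bounded curvature then produces a Killing field transverse to the leaves, hence a canonical abelian algebra of local Killing fields. A Bochner argument excludes this on a compact manifold. Using abelian symmetries against negative Ricci curvature is an established idea \cite{Dotti,Rong,JP}; related semisimplicity theorems are in \cite{Nadel,BL}. To obtain a uniform gap, we run the argument on a limit with a random base point, in the spirit of \cite{BS,AB}.

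For the upper bound we follow \cite{CF} in applying the integral formula of \cite{Sekigawa,ADM} to $M\times S^1$. The new step is to rescale the metric in the Reeb direction first. This destroys the Einstein condition, but the error has a favourable sign, and we can optimize the scale.

\section{Almost cok\"ahler structures}
We fix notation and collect some standard identities (see \cite{Olszak}). Manifolds are connected and without boundary. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X_1,X_2,X_3,X_4)=\langle R(X_1,X_2)X_3,X_4\rangle$. Norms are those of \cite{ADM}: $\abs{e^{12}}=1$, $\abs R^2=\frac14\sum R_{ijkl}^2$, and symmetric tensors are identified with endomorphisms and carry the Hilbert--Schmidt norm. On functions, $\Delta=\dv\grad$.

Let $(M,\alpha,\omega,g)$ be almost cok\"ahler. The forms $\alpha$ and $\omega$ are coclosed \cite{GY}. Let $\xi$ be the Reeb vector field, dual to $\alpha$, let $\HH=\ker\alpha$, and write $\omega=g(J\cdot,\cdot)$. We denote by $e_1,\dots,e_{2n}$ an orthonormal frame of $\HH$ and by $D$ the Levi-Civita connection of the leaves. Put
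\[A=\nabla\xi,\qquad B=\nabla_\xi A=\mathcal L_\xi A.\]
Since $\alpha$ is closed and of unit length, $A$ and $B$ are symmetric and annihilate $\xi$.

Let $\theta$ be the unit one-form on $S^1$, with dual vector field $\partial_\theta$. The product $M\times S^1$ is almost K\"ahler, with $\Omega=\omega+\alpha\wedge\theta$. Its almost complex structure $\JJ$ therefore satisfies $\nabla_{\JJ X}\JJ=-\JJ\nabla_X\JJ$. As $\nabla_{\partial_\theta}\JJ=0$ and $(\nabla_X\JJ)\partial_\theta=-AX$, it follows that $\nabla_\xi\JJ=0$ and $AJ=-JA$. Hence $BJ=-JB$, and $A,B$ are trace-free. For $X,Y\in\HH$,
\begin{equation}\label{eqn:nablaJ}
(\nabla_X\JJ)Y=(D_XJ)Y+\langle JAX,Y\rangle\xi+\langle AX,Y\rangle\partial_\theta.
\end{equation}
For arguments in $\HH$, the equations of Gauss, Codazzi and Riccati are
\begin{equation}\label{eqn:GCR}
\begin{split}
(R-R^D)(X_1,X_2,X_3,X_4)&=A(X_1,X_3)A(X_2,X_4)-A(X_2,X_3)A(X_1,X_4),\\
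R(X,Y)\xi&=(D_XA)Y-(D_YA)X,\\
R(X,\xi)\xi&=-BX-A^2X.
\end{split}
\end{equation}
Their traces give
\begin{equation}\label{eqn:ricci}
\ric|_\HH=\ric^D-B,\qquad \ric(\xi,\cdot)|_\HH=\dv^DA,\qquad \ric(\xi,\xi)=-\abs A^2.
\end{equation}

We shall use the following quantities on $\HH$:
\begin{gather*}
u=\abs{D\omega}^2,\qquad \zeta=\sum_i(D_{e_i}J)Ae_i,\\
\Phi(X,Y)=\langle D_X\omega,D_Y\omega\rangle,\qquad \Psi(X,Y)=\sum_i\langle(D_{e_i}J)X,(D_{e_i}J)Y\rangle.
\end{gather*}
The tensors $\Phi$ and $\Psi$ are $J$-invariant and positive semidefinite, with traces $u$ and $2u$. The leaves are K\"ahler exactly when $u\equiv0$.

If $T$ is a curvature tensor on a Hermitian vector space, let $T''$ be its component of type $(4,0)+(0,4)$. In a unitary basis $\{Z_a\}$ of $(1,0)$-vectors,
\begin{equation}\label{eqn:norm}
\abs{T''}^2=\frac12\sum\abs{T(Z_a,Z_b,Z_c,Z_d)}^2.
\end{equation}
On $\HH$ we define $W=(R^D)''$ and $G=(R-R^D)''$. We can choose the basis so that $A(Z_j,Z_k)=a_j\delta_{jk}$, where $\pm a_1,\dots,\pm a_n$ are the eigenvalues of $A|_\HH$. Then
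\begin{equation}\label{eqn:G}
8\abs G^2=8\sum_{j\neq k}a_j^2a_k^2=2\abs A^4-4\abs{A^2}^2.
\end{equation}

In dimension five more can be said.
\begin{lemma}\label{lemma:five}
If $n=2$, at each point there is a rank two orthogonal projection $P$ of $\HH$ such that
\[\Phi=\frac u2P,\qquad \Psi=\frac u2\mathrm{Id},\qquad \abs\zeta^2=\langle\Phi,A^2\rangle.\]
\end{lemma}
\begin{proof}
The skew-symmetric endomorphisms of $\HH$ that anticommute with $J$ are spanned by two orthogonal complex structures $J_2$ and $J_3=JJ_2$. Since $D_{JX}J=-JD_XJ$, there is a vector $v$ with
\[D_XJ=\langle v,X\rangle J_2-\langle Jv,X\rangle J_3.\]
Thus $u=4\abs v^2$, $\Phi=2(v\otimes v+Jv\otimes Jv)$, $\Psi=2\abs v^2\mathrm{Id}$ and $\zeta=2J_2Av$.
\end{proof}

\section{Einstein almost cok\"ahler manifolds}
The results of this section do not require compactness. Let $M$ be almost cok\"ahler with $\ric=\tau g$. As in \cite{CF}, set $\rho^*(X,Y)=\sum_iR(X,e_i,Je_i,Y)$ and $\tau^*=\frac1n\langle\rho^*,\omega\rangle$.

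\begin{lemma}\label{lemma:einstein}
We have
\[\abs A^2=-\tau,\quad \dv^DA=0,\quad \ric^D=\tau g+B,\quad 2n(\tau^*-\tau)=u-\tau.\]
The leaves are all Einstein if and only if $B\equiv0$, and this holds if they are K\"ahler.
\end{lemma}
\begin{proof}
The first three identities follow from \eqref{eqn:ricci}. The Weitzenb\"ock formula gives $\abs{\nabla\omega}^2=2n(\tau^*-\tau)$ (see \cite[Lemma 3.1]{CF}), while $\abs{\nabla\omega}^2=u+\abs A^2$ by \eqref{eqn:nablaJ}. Finally, $B$ is both the trace-free part and the $J$-anti-invariant part of $\ric^D$.
\end{proof}

The next two lemmas do not involve $\omega$. On a manifold of dimension $m\geq3$, call $(g,\alpha)$ an \emph{Einstein pair} if $\ric=-g$ and $\alpha$ is a closed and coclosed one-form of unit length. We define $\xi$, $A$ and $B$ as before. The metric is real analytic in normal coordinates \cite{DK}; by ellipticity, so are $\alpha$ and all Killing fields.

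We recall two results of Nomizu \cite{Nomizu}, valid on any simply connected analytic Riemannian manifold. First, every germ of a Killing field extends globally. Second, a pair $(v,S)\in T_p\oplus\lie{so}(T_p)$ equals $(X,\nabla X)_p$ for a Killing field $X$ if and only if
\begin{equation}\label{eqn:nomizu}
\nabla_vT=S\cdot T
\end{equation}
for $T=\nabla^kR$ and all $k\geq0$, where $S$ acts as a derivation. By analyticity, $\mathcal L_X\alpha=0$ if and only if \eqref{eqn:nomizu} also holds for all $T=\nabla^k\alpha$.

For an Einstein pair on a simply connected manifold, let $\lie g$ be the Lie algebra of Killing fields preserving $\alpha$. Let $\lie a$ be the last non-zero term in the derived series of the radical of $\lie g$, with $\lie a=0$ if the radical is zero. Then $\lie a$ is abelian.

By an \emph{exponential polynomial} we mean a linear combination of functions $t^ke^{ct}$ with $c$ real. Comparing dominant terms as $t\to\pm\infty$, one sees that an exponential polynomial bounded on $\R$ is constant.

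\begin{lemma}\label{lemma:killing}
Let $(g,\alpha)$ be an Einstein pair with $B\equiv0$ on a simply connected manifold. Along an integral curve of $\xi$, the components of $\nabla^kR$ and $\nabla^k\alpha$ in a parallel frame are restrictions of exponential polynomials. If for one integral curve each of these exponential polynomials is bounded on $\R$, then $\lie a\neq0$.
\end{lemma}
\begin{proof}
Near a point $p$ of the curve, take coordinates $(t,y)$ centred at $p$ with $\xi=\partial_t$, $\alpha=dt$ and $g=dt^2+g_t$. Since $\partial_tg_t=2g_t(A\cdot,\cdot)$ and $\partial_tA=B=0$,
\[g_t=g_0(e^{2tA(y)}\cdot,\cdot).\]
We may assume that at $p$ the $\partial_{y_i}$ are orthonormal eigenvectors of $A$, with eigenvalues $a_i$. Then $\partial_t$ and the $e^{-a_it}\partial_{y_i}$ form a parallel frame along $y=0$.

Each $y$-derivative $E(t)$ of $e^{\pm2tA(y)}$ at $y=0$ solves an equation $E'=\pm2A(0)E+F$, where $F$ is a combination of lower order derivatives with constant matrix coefficients. The matrix $A(0)$ is real and diagonal, so by induction the entries of $E$ are exponential polynomials. Hence so are all derivatives of $g_{ij}$ and $g^{ij}$ along $y=0$. This proves the first claim near $p$, and along the whole curve by analyticity.

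If the exponential polynomials are bounded, they are constant, so $(v,S)=(\xi_p,0)$ satisfies \eqref{eqn:nomizu} for all $\nabla^kR$ and $\nabla^k\alpha$. Thus some $X_0\in\lie g$ equals $\xi$ at $p$. Since $d\alpha=0$, the function $\alpha(X)$ is constant for $X\in\lie g$, and vanishes for $X\in[\lie g,\lie g]$. As $\alpha(X_0)=1$, we have $\lie g\neq[\lie g,\lie g]$. So $\lie g$ is not semisimple, and its radical is non-zero.
\end{proof}

The following form of Bochner's formula uses the idea of \cite{Rong}; we include a proof.
\begin{lemma}\label{lemma:bochner}
Suppose $\ric=-g$, and let $X_1,\dots,X_k$, $k\geq1$, be a basis of an abelian algebra of Killing fields. Then $f=\det\langle X_i,X_j\rangle$ is not identically zero, and $\Delta\log f\geq2$ wherever $f>0$.
\end{lemma}
\begin{proof}
Let $p$ be a point where the span $E$ of the $X_i(p)$ has maximal dimension $l$, with $X_1(p),\dots,X_l(p)$ independent. Suppose an element $X$ of the algebra vanishes at $p$. Near $p$ we have $X=\sum_{i\leq l}h_iX_i$ with $h_i(p)=0$, so $(\nabla X)_p$ has image in $E$. It also annihilates $E$, because $\nabla_{X_i}X=\nabla_XX_i$. A skew-symmetric map with square zero vanishes, so $(\nabla X)_p=0$ and $X=0$. Thus $f(p)>0$.

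Now take any point where $f>0$. A change of basis multiplies $f$ by a constant, so we may assume that $f_{ij}=\langle X_i,X_j\rangle$ is the identity matrix there. We have
\[\grad f_{ij}=-2\nabla_{X_j}X_i,\qquad \Delta f_{ii}=2\abs{\nabla X_i}^2+2\abs{X_i}^2.\]
The $f_{ij}$ are invariant under the algebra, so $\nabla_{X_j}X_i$ is orthogonal to $X_1,\dots,X_k$. Since $\nabla X_i$ is skew-symmetric, its Hilbert--Schmidt norm satisfies $\abs{\nabla X_i}^2\geq2\sum_j\abs{\nabla_{X_j}X_i}^2$. Therefore
\[\Delta\log f=\sum_i\Delta f_{ii}-\sum_{i,j}\abs{df_{ij}}^2\geq2k.\qedhere\]
\end{proof}

\section{The compact case}
We begin with the lower bound, first in qualitative form.

\begin{proposition}\label{prop:B}
No Einstein pair on a compact manifold $M$ has $B\equiv0$.
\end{proposition}
\begin{proof}
Suppose $B\equiv0$. On the universal cover, $\xi$ is complete and each of $\nabla^kR$, $\nabla^k\alpha$ is bounded, so $\lie a\neq0$ by Lemma~\ref{lemma:killing}. Let $f$ be the function associated to $\lie a$ in Lemma~\ref{lemma:bochner}. Deck transformations $\gamma$ preserve $\lie a$, so $\gamma^*f=e^{\chi(\gamma)}f$ for a homomorphism $\chi\colon\pi_1(M)\to\R$. The harmonic representative of $\chi\in H^1(M;\R)$ lifts to $dh$, where $\Delta h=0$ and $\gamma^*h=h+\chi(\gamma)$. Then $e^{-h}f$ descends to $M$ and attains a positive maximum. There $\Delta\log f\leq0$, contradicting Lemma~\ref{lemma:bochner}.
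\end{proof}

To make this uniform we need the usual derivative estimates. On a compact Einstein manifold with $\abs R\leq K$, one has the schematic equations $\nabla^*\nabla R=R*R$ and, for a harmonic form $\eta$, $\nabla^*\nabla\eta=R*\eta$. Bernstein's maximum principle argument gives
\begin{equation}\label{eqn:bernstein}
\abs{\nabla^kR}\leq C(m,K,k),\qquad \abs{\nabla^k\eta}\leq C(m,K,k)\max\abs\eta.
\end{equation}

\begin{theorem}\label{thm:gap}
Given $m\geq3$ and $K>0$, there is $\delta>0$ such that every Einstein pair with $\abs R\leq K$ on a compact $m$-manifold of volume $V$ satisfies $\frac1V\int\abs B^2\geq\delta$.
\end{theorem}
\begin{proof}
\emph{Step 1: a compact space of local structures.}
Given such a pair and an orthonormal frame $e$, pull the pair back by the exponential map $\exp_e$ to the ball $U\subset\R^m$ of radius $r$. By \eqref{eqn:bernstein}, for small $r=r(m,K)$ the resulting metrics are uniformly positive definite, and the resulting pairs are bounded in every $C^k$ norm (see \cite[\S4]{Hamilton}). Their closure $\XX$ in $C^\infty_{\mathrm{loc}}(U)$ is compact and metrizable. Each $x\in\XX$ is an Einstein pair on $U$ in normal coordinates, hence analytic.

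If $x\in\XX$ and $e$ is an $x$-orthonormal frame at a point of $U$, there is a unique $x\cdot e\in\XX$ that agrees with $\exp_e^*x$ near $0$. Existence is clear for pull-backs and follows in general by taking a convergent subsequence. Uniqueness follows from analyticity, and together with compactness it shows that $x\cdot e$ is continuous in $(x,e)$.

For $\abs t<r$, define $T^a_t\colon\XX\to\XX$ by $T^a_tx=x\cdot e$, where $e$ is the standard frame at $0$, parallel transported for time $t$ along the $a$-th axis. For $s$ in the cube $Q=(-r/m,r/m)^m$, put $T_s=T^m_{s_m}\circ\dots\circ T^1_{s_1}$. Then $T_sx=x\cdot e$ for a frame $e$ at the end point $q_x(s)$ of a broken geodesic. The map $q_x\colon Q\to U$ is analytic, and a local diffeomorphism at $0$.

\emph{Step 2: an invariant measure.}
Suppose the mean of $\abs B^2$ tends to zero along a sequence $M_i$. The canonical probability measure on the orthonormal frame bundle of $M_i$ is preserved by the flows of the standard horizontal vector fields. Its image in $\XX$ is therefore invariant under all $T^a_t$. A subsequence of these images converges weakly to an invariant probability measure $\nu$ with $\int\abs{B_x(0)}^2d\nu(x)=0$.

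The support $\mathcal S$ of $\nu$ is preserved by each $T_s$, and $B_x(0)=0$ on $\mathcal S$. So for $x\in\mathcal S$ the tensor $B_x$ vanishes on $q_x(Q)$, and hence on $U$.

We claim that $\lie a_x\neq0$ whenever $x\in\XX$ has $B_x\equiv0$. The integral curve of $\xi$ through $0$ is a geodesic, defined for $\abs t<r$. Let $e(t)$ be the parallel transport of the standard frame along it. Fix a component of $\nabla^kR$ or $\nabla^k\alpha$, and let $c_x(t)$ be its exponential polynomial in this frame. The element $y=x\cdot e(t_0)$ also has $B_y\equiv0$, and $c_y(t)=c_x(t_0+t)$. Iterating, we see that each value of $c_x$ on $\R$ is the value of that component at the origin for some element of $\XX$. Thus $c_x$ is bounded, and Lemma~\ref{lemma:killing} proves the claim.

\emph{Step 3: two bounded invariants.}
Fix $x\in\mathcal S$ and a basis $X_1,\dots,X_k$ of $\lie a_x$. The sections $\hat X_i=(X_i,\nabla X_i)$ of $TU\oplus\lie{so}(TU)$ satisfy
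\[\nabla_Y\hat X_i=L_Y\hat X_i,\qquad L_Y(v,S)=(SY,R(Y,v)),\]
so they are pointwise independent. Let $\Pi$ be the orthogonal projection onto their span, and let $f$ and $\hat f$ be the Gram determinants of the $X_i$ and the $\hat X_i$. Define
\[w=f/\hat f,\qquad N=\grad\log\hat f.\]
These do not depend on the basis. By Nomizu's extension theorem, they are compatible with passing from $x$ to $x\cdot e$.

The function $w$ is obtained by evaluating a fixed smooth function on a Grassmannian at $\Pi$. Moreover,
\[\langle N,Y\rangle=2\Tr(\Pi L_Y),\qquad \nabla_Y\Pi=(1-\Pi)L_Y\Pi+\Pi L_Y^*(1-\Pi).\]
Hence $w$, $\nabla w$, $\nabla^2w$, $N$ and $\nabla N$ are bounded in terms of $m$ and $K$.

Their values at $0$ are Borel functions of $x$. Indeed, $\lie g_x\subset\R^m\oplus\lie{so}(m)$ is cut out by the countably many linear equations \eqref{eqn:nomizu}. These equations and the formula for the bracket depend continuously on $x$. The radical is the orthogonal of $[\lie g_x,\lie g_x]$ for the Killing form, so $\lie a_x$ is obtained by taking kernels and images of linear maps that are Borel in $x$.

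By Lemma~\ref{lemma:bochner}, the analytic function $w_x\circ q_x$ is not identically zero. So for each $x\in\mathcal S$ we have $w_{T_sx}(0)>0$ for almost all $s\in Q$. By invariance and Fubini's theorem, $w_x(0)>0$ for $\nu$-almost all $x$.

\emph{Step 4: integration.}
All integrands below are evaluated at $0\in U$. Apply the invariance of $\nu$ under $T^a_t$ to the $a$-th component of $N$, differentiate at $t=0$, and sum over $a$. The bounds of Step~3 allow us to differentiate under the integral. Doing the same for $\grad\log(w+\epsilon)$, where $\epsilon>0$, we get
\[\int\dv N\,d\nu=0,\qquad \int\Delta\log(w+\epsilon)\,d\nu=0.\]
On the other hand,
\[\Delta\log(w+\epsilon)\geq\frac w{w+\epsilon}(2-\dv N).\]
Where $w>0$, this follows from the convexity of $z\mapsto\log(e^z+\epsilon)$ and the inequality $\Delta\log w\geq2-\dv N$ of Lemma~\ref{lemma:bochner}. Where $w=0$, it holds because $w$ has a minimum. Integrating and letting $\epsilon\to0$ gives $0\geq\int(2-\dv N)\,d\nu=2$, which is absurd.
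\end{proof}

We turn to the upper bound. On an almost K\"ahler manifold with fundamental form $\Omega$, let $\ric'$ and $\ric''$ be the $\JJ$-invariant and $\JJ$-anti-invariant parts of the Ricci tensor. Put $\rho=\ric'(\JJ\cdot,\cdot)$ and $\phi(X,Y)=\langle\nabla_{\JJ X}\Omega,\nabla_Y\Omega\rangle$. Our $R''$ is the tensor called $\tilde R''$ in \cite{ADM,CF}.

\begin{proposition}[{Sekigawa \cite{Sekigawa}, in the form of \cite[\S2.2]{ADM}}]\label{prop:ADM}
On a compact almost K\"ahler manifold,
\[\int\Bigl(2\abs{\ric''}^2-8\abs{R''}^2-\abs{\nabla^*\nabla\Omega}^2-\abs\phi^2+4\langle\rho,\phi-\nabla^*\nabla\Omega\rangle\Bigr)=0.\]
\end{proposition}

\begin{proposition}\label{prop:family}
Let $M$ be a compact almost cok\"ahler manifold with $\ric=-g$. For every $\mu>0$,
\[\int\Bigl((4\mu-2)\abs B^2+8\abs{W+\mu G}^2+F_\mu\Bigr)\leq0,\]
where
\[F_\mu=\frac12\abs{\Phi+2\mu A^2}^2+\frac12\abs{\Psi+2\mu A^2}^2+4\mu\abs\zeta^2-2u-2\mu^2.\]
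\end{proposition}
\begin{proof}
Consider the almost cok\"ahler structure $(\alpha_\mu,\omega,g_\mu)$ with
\[\alpha_\mu=\mu^{-1/2}\alpha,\qquad g_\mu=g|_\HH+\alpha_\mu^2.\]
Its Reeb vector field is $\xi_\mu=\sqrt\mu\,\xi$, and the geometry of the leaves is unchanged. Since $A=\frac12\mathcal L_\xi g$ and $B=\mathcal L_\xi A$, these tensors become $\sqrt\mu A$ and $\mu B$. We compute the terms of Proposition~\ref{prop:ADM} on $M\times S^1$, for the metric $g_\mu+\theta^2$ and $\Omega=\omega+\alpha_\mu\wedge\theta$.

By \eqref{eqn:ricci} and Lemma~\ref{lemma:einstein}, the Ricci tensor is $-g|_\HH+(1-\mu)B-\mu\alpha_\mu^2$. Therefore
\begin{equation}\label{eqn:t1}
\rho=-\omega-\frac\mu2\alpha_\mu\wedge\theta,\qquad 2\abs{\ric''}^2=2(1-\mu)^2\abs B^2+\mu^2.
\end{equation}

Extend a unitary basis $Z_1,\dots,Z_n$ of $\HH^{1,0}$ by $Z_0=(\xi_\mu-i\partial_\theta)/\sqrt2$. By \eqref{eqn:GCR}, the restriction of $R''$ to $\HH$ is $W+\mu G$. Since $A^2$ is $J$-invariant, we also have $R(Z_j,Z_0,Z_0,Z_k)=-\frac\mu2B(Z_j,Z_k)$ for $j,k\geq1$. These components occur four times in \eqref{eqn:norm}, and $\abs B^2=2\sum\abs{B(Z_j,Z_k)}^2$. Hence
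\begin{equation}\label{eqn:t2}
8\abs{R''}^2\geq8\abs{W+\mu G}^2+2\mu^2\abs B^2.
\end{equation}

The form $\Omega$ is parallel along $\xi_\mu$ and $\partial_\theta$, so \eqref{eqn:nablaJ} gives
\begin{equation}\label{eqn:t3}
\phi=(\Phi+2\mu A^2)(J\cdot,\cdot),\qquad \abs\phi^2=\frac12\abs{\Phi+2\mu A^2}^2.
\end{equation}

Next we identify three orthogonal components of $\nabla^*\nabla\Omega$. As $\alpha_\mu$ is harmonic, $\nabla^*\nabla\alpha_\mu=-\ric(\xi_\mu,\cdot)=\mu\alpha_\mu$, and so
\[\nabla^*\nabla\Omega=\nabla^*\nabla\omega+\mu\,\alpha_\mu\wedge\theta.\]
Applying $\nabla^*\nabla$ to $\omega(\xi_\mu,\cdot)=0$, we find for $X\in\HH$
\[(\nabla^*\nabla\omega)(\xi_\mu,X)=2\sum_i(\nabla_{e_i}\omega)(\sqrt\mu Ae_i,X)=2\sqrt\mu\,\langle\zeta,X\rangle.\]
Applying $\nabla^*\nabla$ to $\JJ^2=-\mathrm{Id}$ shows that the part of $\nabla^*\nabla\JJ$ commuting with $\JJ$ is $-\JJ\sum_i(\nabla_{e_i}\JJ)^2$. By \eqref{eqn:nablaJ}, the $J$-invariant part of $(\nabla^*\nabla\Omega)|_\HH$ is then $(\Psi+2\mu A^2)(J\cdot,\cdot)$. Thus
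\begin{equation}\label{eqn:t4}
\abs{\nabla^*\nabla\Omega}^2\geq\mu^2+4\mu\abs\zeta^2+\frac12\abs{\Psi+2\mu A^2}^2.
\end{equation}

Since $\Tr A^2=1$, the same formulas give
\begin{equation}\label{eqn:t5}
4\langle\rho,\phi-\nabla^*\nabla\Omega\rangle=-2(u+2\mu)+4(u+\mu)+2\mu^2=2u+2\mu^2.
\end{equation}
The volume forms of $g$ and $g_\mu$ differ by a constant factor, so the statement follows by substituting \eqref{eqn:t1}--\eqref{eqn:t5} in Proposition~\ref{prop:ADM}.
\end{proof}

We can now prove the main result.
\begin{theorem}\label{thm:main}
Let $(M,\alpha,\omega,g)$ be a compact Einstein almost cok\"ahler manifold of dimension $2n+1$ and volume $V$. Then either
\begin{enumerate}
\item[1)] $\tau=\tau^*=0$ and $M$ is cok\"ahler; or
\item[2)] $\tau<0$, $n\geq2$, $M$ is not cok\"ahler, some leaf is not Einstein, and
\[\frac1{2n}+\varepsilon(n,K)\leq\frac1V\int\frac{\tau-\tau^*}\tau<c_n.\]
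\end{enumerate}
Here $c_n$ is given by \eqref{eqn:cn}, $K$ is any constant with $\abs R\leq K\abs\tau$, and $\varepsilon(n,K)>0$ depends only on $n$ and $K$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:einstein}, $\tau\leq0$. If $\tau=0$, then $M\times S^1$ is Ricci-flat, hence K\"ahler by Sekigawa's theorem, and we are in case 1). Otherwise $A\neq0$, so $M$ is not cok\"ahler. Rescale so that $\tau=-1$, and write $\bar u=\frac1V\int u$. Then
\[\frac1V\int\frac{\tau-\tau^*}\tau=\frac{1+\bar u}{2n}.\]
By Proposition~\ref{prop:B}, $B\not\equiv0$, so some leaf is not Einstein.

\emph{Lower bound.} The tensor $B$ is the $J$-anti-invariant part of $\ric^D$. This is a linear function of $R^D$ that vanishes on curvature tensors commuting with $J$. It is therefore a linear function of the tensor
\[[R^D(X,Y),J]=D^2_{X,Y}J-D^2_{Y,X}J,\]
and $\abs B\leq C(n)\abs{D^2J}$. Since $\nabla_\xi\xi=0$, the divergence of a section of $\HH$ equals its leafwise divergence, so we may integrate by parts with $D$ on $M$. The tensor $D^3J$ is bounded by \eqref{eqn:bernstein} applied to $\alpha$ and $\omega$. Theorem~\ref{thm:gap} now gives
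\[\delta\leq\frac1V\int\abs B^2\leq\frac{C_1}V\int\abs{DJ}\abs{D^3J}\leq C_2\sqrt{\bar u},\]
with constants depending only on $n$ and $K$. This proves the lower bound.

\emph{Upper bound.} Since $B\not\equiv0$, Proposition~\ref{prop:family} gives $\int F_\mu<0$ for all $\mu>\frac12$. A symmetric tensor $S$ on $\HH$ satisfies $2n\abs S^2\geq(\Tr S)^2$, so
\[4nF_\mu\geq(u+2\mu)^2+(2u+2\mu)^2-8nu-8n\mu^2=p_\mu(u),\]
where
\begin{equation}\label{eqn:p}
p_\mu(x)=5x^2+(12\mu-8n)x-8(n-1)\mu^2.
\end{equation}
By convexity, $p_\mu(\bar u)<0$. Take
\[\mu_n=\frac{12n}{10n-1},\qquad x_n=\frac{16n(n-1)}{10n-1}.\]
Then $x_n$ is the larger root of $p_{\mu_n}$, so $0\leq\bar u<x_n$. This excludes $n=1$, and gives the stated bound for $n\geq3$.

If $n=2$, let $P$ be as in Lemma~\ref{lemma:five} and put $s=\langle P,A^2\rangle$. Then $\abs{A^2}^2\geq\frac12s^2+\frac12(1-s)^2$, and the lemma yields
\begin{align*}
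F_\mu&\geq\frac34u^2-2u+\mu u(1+3s)-4\mu^2s(1-s)\\
&=\Bigl(2\mu s-\mu+\frac34u\Bigr)^2+\frac3{16}u^2+\Bigl(\frac52\mu-2\Bigr)u-\mu^2.
\end{align*}
Taking $\mu=\frac{10}7$, we obtain
\[\frac3{16}\bar u^2+\frac{11}7\bar u-\frac{100}{49}<0.\]
Hence $\bar u<\frac87$, that is, $\frac{1+\bar u}4<\frac{15}{28}$.
\end{proof}

Together with Lemma~\ref{lemma:einstein}, the theorem gives:
\begin{corollary}\label{cor:leaves}
A compact Einstein almost cok\"ahler manifold whose leaves are Einstein is Ricci-flat and cok\"ahler. In particular, this holds if the leaves are K\"ahler.
\end{corollary}

Large values of $\mu$ lead to another criterion.
\begin{corollary}\label{cor:rank}
A compact Einstein almost cok\"ahler manifold with $\int\langle W,G\rangle\geq0$ is Ricci-flat and cok\"ahler. In particular, this holds if $\nabla\alpha$ has rank at most two at every point.
\end{corollary}
\begin{proof}
Otherwise we may assume $\tau=-1$. The integrand in Proposition~\ref{prop:family} is a polynomial in $\mu$, and its quadratic coefficient $8\abs G^2+4\abs{A^2}^2-2$ vanishes by \eqref{eqn:G}. Dividing by $\mu$ and letting $\mu\to\infty$, we get
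\[\int\Bigl(4\abs B^2+16\langle W,G\rangle+2\langle\Phi+\Psi,A^2\rangle+4\abs\zeta^2\Bigr)\leq0.\]
Since $\Phi$, $\Psi$ and $A^2$ are positive semidefinite, $B\equiv0$, contradicting Proposition~\ref{prop:B}. If $A$ has rank at most two, then $G=0$ by \eqref{eqn:G}.
\end{proof}

\section{The non-compact example and the earlier bounds}\label{sec:noncompact}
Conti and Fern\'andez \cite[Proposition 5.1]{CF} consider the simply connected Lie group $L$ with an orthonormal left invariant coframe satisfying
\begin{gather*}
de^1=\tfrac{\sqrt3}2e^{25}+\tfrac12e^{14},\qquad de^2=\tfrac{\sqrt3}2e^{15}+\tfrac12e^{24},\\
de^3=e^{12}+e^{34},\qquad de^4=de^5=0.
\end{gather*}
They show that $\alpha=e^5$ and $\omega=e^{12}+e^{34}$ define an Einstein almost cok\"ahler structure with $\tau=-\frac32$ and $\frac{\tau-\tau^*}\tau=\frac14$. By Lemma~\ref{lemma:einstein}, its leaves are K\"ahler. The structure equations show that $A$ has rank two, with image spanned by $e_1,e_2$.

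Taking products with complex hyperbolic spaces of the same Einstein constant gives complete examples in every odd dimension at least five. So compactness cannot be replaced by completeness in the lower bound of Theorem~\ref{thm:main} or in either corollary.

\begin{proposition}\label{prop:example}
The almost K\"ahler manifold $L\times S^1$ has $R''=0$.
\end{proposition}
\begin{proof}
We have $W=0$ and $B=0$ because the leaves are K\"ahler, and $G=0$ by \eqref{eqn:G}. By \eqref{eqn:GCR}, it remains to check that
\[(D_{Z_1}A)(Z_2,Z_k)=(D_{Z_2}A)(Z_1,Z_k),\qquad k=1,2,\]
where $Z_1=e_1-ie_2$ and $Z_2=e_3-ie_4$. The Koszul formula gives
\[D_{Z_1}Z_2=iZ_1,\qquad D_{Z_2}Z_1=\tfrac i2Z_1,\qquad D_{Z_2}Z_2\in\mathbb CZ_2.\]
Since $A$ is left invariant and $AZ_2=0$, both sides equal $-iA(Z_1,Z_k)$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.7]{CF} uses the pointwise inequality $\abs{R''}^2\geq\tau^2/(16n)$ on $M\times S^1$, derived without compactness. Proposition~\ref{prop:example} shows that it can fail. The component estimated there is the one commuting with the complex structure, whereas $R''$ is the one that anticommutes. Omitting this term, the argument of \cite{CF} proves the upper bound
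\[b_n'=\frac{4n-1+\sqrt{16n^2-8n-4}}{10n}.\]
The lower bound and the corollaries in \cite{CF} are unaffected.
\end{remark}

\begin{remark}
With the notation of \eqref{eqn:p}, the numbers $2nb_n'-1$ and $2nb_n-1$ are the larger solutions of $p_1(x)=0$ and $p_1(x)=-2$ respectively. Since $\mu_n$ maximizes $\mu\mapsto p_\mu(x_n)$,
\[p_1(x_n)=-8(n-1)\Bigl(\frac{2n+1}{10n-1}\Bigr)^2.\]
This is negative for $n\geq2$ and less than $-2$ for $n\geq7$. Together with the first column of the table below, it follows that $c_n<b_n'$ for all $n\geq2$, and $c_n<b_n$ for $n=2$ and $n\geq7$. All three sequences tend to $\frac45$.
\[\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\\hline
c_n&0.5357&0.7184&0.7404&0.7531&0.7613&0.7671\\
b_n'&0.6817&0.7257&0.7458&0.7574&0.7649&0.7701\\
b_n&0.6415&0.7099&0.7373&0.7520&0.7612&0.7674
\end{array}\]
\end{remark}

\end{document}
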